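\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\Hb}{\overline H}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Intersections of a quadric and a cubic]
{The parameter space of intersections of a quadric and a cubic is not a Mori dream space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hb$ be the smooth projective variety of Picard number two which parametrizes a quadric in $\PP^N$ together with a cubic taken modulo that quadric. We prove that the ring
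$$\bigoplus_{k\geq0}H^0\big(\Hb,\OO(k,k)\big)$$
is not finitely generated for any $N\geq3$. Hence $\Hb$ is not a Mori dream space, which answers a question of Benoist \cite{ben2} in the negative. For $N=3$ the effective cone is nevertheless the expected one.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\CC$, and $\PP(W)$ is the space of lines in $W$. Fix integers $N\geq1$ and $1\leq d_1<d_2$, and put $V=H^0(\PP^N,\OO(1))$. A complete intersection $\{F=G=0\}$ of degrees $(d_1,d_2)$ determines $F$ up to a scalar, and $G$ up to a scalar and a multiple of $F$. These subschemes are therefore parametrized by an open subset of the projective bundle
$$\Hb\longrightarrow\PP(S^{d_1}V)\qquad\text{with fibres}\qquad\PP\big(S^{d_2}V/F\cdot S^{d_2-d_1}V\big).$$
We have $\Pic\Hb=\ZZ^2$. We write $\OO(x,y)$ for the line bundle whose sections have degree $x$ in $F$ and degree $y$ in $G$. The smooth complete intersections form an open subset $H=\Hb\setminus\Delta$, where $\Delta$ is the discriminant divisor.

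Complete families of smooth subvarieties of small codimension are hard to find; see Chang-Ran \cite{cr} for space curves. Benoist proposed to look for complete curves in $H$ by running the minimal model program on $\Hb$. Recall that $\Hb$ is a Mori dream space if its Cox ring
$$R=\bigoplus_{x,y\in\ZZ}H^0\big(\Hb,\OO(x,y)\big)$$
is finitely generated. In that case the program can be run for every divisor, and the section ring of every line bundle is finitely generated \cite{hk}. Benoist constructed the first contraction of $\Hb$ in general, and he completed the program in two degenerate cases.

\begin{theorem}[Benoist \cite{ben2}]\label{thm-ben}
If $d_1=1$ or $N=1$, then $\Hb$ is a Mori dream space, and its effective cone is spanned by $\OO(1,0)$ and $\Delta$.
\end{theorem}

The general case was left open in \cite{ben2}.

\begin{question}[Benoist]\label{que}
Is $\Hb$ always a Mori dream space, with effective cone spanned by $\OO(1,0)$ and $\Delta$?
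\end{question}

The first case in which the complete intersections are non-degenerate and of positive dimension is $N=3$, $(d_1,d_2)=(2,3)$. Then $H$ is the Hilbert scheme of canonical curves of genus four. Modulo $\mathrm{SL}_4$, the birational geometry of $\Hb$ has been studied by Casalaina-Martin-Jensen-Laza \cite{cjl}, and on that quotient the discriminant is contracted by the Satake compactification. Our main result is that no such contraction exists before passing to the quotient.

\begin{theorem}\label{thm-main}
Let $(d_1,d_2)=(2,3)$.
\begin{itemize}
\item[\bf a.] For every $N\geq3$ the ring $\bigoplus_{k\geq0}H^0(\Hb,\OO(k,k))$ is not finitely generated. In particular $\Hb$ is not a Mori dream space.
\item[\bf b.] For $N=3$, the variety $H$ has no projective compactification whose boundary has codimension at least two.
\item[\bf c.] For $N=3$, the effective cone of $\Hb$ is spanned by $\OO(1,0)$ and $\OO(\Delta)=\OO(33,34)$.
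\end{itemize}
\end{theorem}

Thus Question \ref{que} has a negative answer, and for space curves it is finite generation alone that fails. We deduce this from a statement about modular forms. Let $\MM_g$ be the moduli stack of smooth curves of genus $g$, let $\EE$ be the Hodge bundle, and let $\lambda=\det\EE$. Consider the ring of vector-valued Teichm\"uller modular forms
$$T_g=\bigoplus_{a\geq0,\ b\in\ZZ}H^0\big(\MM_g,S^a\EE\otimes\lambda^b\big).$$

\begin{theorem}\label{thm-forms}
Let $g\geq3$. There is no integer $m$ such that $T_g$ is generated by its summands with $a\leq m$.
\end{theorem}

The closest earlier result we know of is Grundh's observation that the ring of vector-valued Siegel modular forms of degree two is not finitely generated (see \cite{vdg}). Let us point out two consequences of Theorem \ref{thm-main}.

\smallskip\noindent
{\bf 1.} Let the additive group of linear forms $\ell$ in $n\geq4$ variables act linearly on pairs of a quadratic and a cubic form by
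$$(F,G)\longmapsto(F,\,G+\ell F).$$
The ring of invariants is the Cox ring $R$ (see Section \ref{sec-ci}), so it is not finitely generated. This is a counterexample to Hilbert's fourteenth problem. Unlike those of Nagata \cite{nag} and Mukai \cite{muk}, it involves no choice of a configuration of points.

\smallskip\noindent
{\bf 2.} The projectivization of the $\mathrm{SL}_4$-equivariant vector bundle
$$\mathrm{coker}\big(\CC^4\otimes\OO(-1)\to S^3\CC^4\otimes\OO\big)$$
on $\PP^9=\PP(S^2\CC^4)$ is not a Mori dream space. For projective bundles with this property over other toric varieties, see Gonz\'alez-Hering-Payne-S\"u{\ss} \cite{ghps}.

\smallskip
We do not decide whether $\Hb$ is a Mori dream space for other degrees with $d_1\geq2$, or for $N=2$. Moreover, Theorem \ref{thm-main} rules out a method of constructing complete curves in $H$, but not the curves themselves. So the following is not answered here.

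\begin{question}
Does the Hilbert scheme of smooth complex curves of type $(2,3)$ in $\PP^3$ contain a complete curve?
\end{question}

The paper is arranged as follows. In Section \ref{sec-2} we study modular forms along the divisor of irreducible nodal curves. This divisor is covered by complete curves on which $\EE$ is semistable of degree zero, namely a non-split extension of trivial bundles. Sections of all the symmetric powers of such a bundle are very constrained. As a result, a modular form has no pole along the divisor, and each of its coefficients which involves the differential of the third kind vanishes there.

The theorems are proved in Section \ref{sec-3}. If $T_g$ were generated in degrees $a\leq m$, then the coefficient of the $a$-th power of that differential would always vanish to order at least $a/m$. Theta series of the lattice $E_8$ give forms with $a$ arbitrarily large for which this order is one. Playing a positive but bounded order of vanishing against finite generation is an idea of Zariski \cite{zar}. To pass to $\Hb$, we identify the section ring of $\OO(1,1)$ for $N=3$ with the ring of functions on the frame bundle of $\EE$ over $\MM_4$.

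\section{Modular forms along the divisor of nodal curves}\label{sec-2}

In this section $g\geq3$. Let $\DD\subset\overline\MM_g$ be the substack of irreducible curves with exactly one node. It is a smooth irreducible divisor in the open substack $\MM_g'=\MM_g\cup\DD$. A point of $\DD$ is obtained from a smooth curve $C$ of genus $g-1$ by gluing two distinct points $p,q$. The fibre of $\EE$ at this point is $H^0(C,\omega_C(p+q))$. The subspaces $H^0(C,\omega_C)$ form a subbundle
$$\EE_0\subset\EE|_{\DD}$$
of corank one. For a finite-dimensional representation $W$ of $\mathrm{GL}_g$ we denote by $\EE_W$ the vector bundle associated with $\EE$ and $W$. Global sections are always algebraic.

\subsection{Symmetric powers of a non-split extension}
The next lemma is an instance of Simpson's principle that sections of a semistable bundle of degree zero are flat for a canonical connection \cite{sim}. We need only an elementary case.

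\begin{lemma}\label{lem-sym}
Let $B$ be a smooth connected projective curve, let $W_0$ be a vector space, and let
$$0\to W_0\otimes\OO_B\to\mathcal E\to\OO_B\to0$$
be a non-split extension. Then $H^0(B,S^a\mathcal E)=S^aW_0$ for all $a\geq0$.
\end{lemma}

\begin{proof}
On an open covering of $B$ choose lifts $e_i\in\mathcal E$ of $1\in\OO_B$. The cocycle $c_{ij}=e_j-e_i$ represents a non-zero class $c\in W_0\otimes H^1(B,\OO_B)$. Write a non-zero section of $S^a\mathcal E$ locally as
$$\sum_{k}P_{k,i}\,e_i^k,\qquad P_{k,i}\in S^{a-k}W_0\otimes\OO_B,$$
and let $k$ be the largest exponent which occurs. The $P_{k,i}$ glue, so they are equal to a non-zero constant $P\in S^{a-k}W_0$. If $k\geq1$, comparing the next coefficients gives
$$P_{k-1,i}-P_{k-1,j}=kP\,c_{ij}.$$
Hence $P\cdot c=0$ in $S^{a-k+1}W_0\otimes H^1(B,\OO_B)$. Multiplication by $P$ is injective on $W_0$, so $c=0$, a contradiction. Therefore $k=0$.
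\end{proof}

\subsection{Complete curves in the boundary}

\begin{lemma}\label{lem-curve}
Every point of $\DD$ lies in the image of a morphism $\varphi:B\to\DD$ from a smooth connected projective curve such that
\begin{enumerate}
\item $\deg\varphi^*\OO(\DD)<0$;
\item $\varphi^*\EE_0$ is a trivial bundle, and there is a non-split extension
$$0\to\varphi^*\EE_0\to\varphi^*\EE\to\OO_B\to0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let the point be given by $(C,p_0,q_0)$. We use the classical construction of complete curves of pairs of distinct points (cf. \cite{hm,cgo}). Consider the difference map
$$\delta:C\times C\to\Pic^0(C),\qquad(p,q)\mapsto\OO_C(p-q).$$
Since $C$ has genus at least two, $\delta^{-1}(0)$ is the diagonal and all other fibres are finite. Take a very ample divisor on $\Pic^0(C)$ which contains $\delta(p_0,q_0)$ but not $0$. Its preimage is a complete curve disjoint from the diagonal. Let $B$ be the normalization of a component through $(p_0,q_0)$.

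We obtain morphisms $p,q:B\to C$ with $p(y)\neq q(y)$ for all $y\in B$, such that $\OO_C(p(y)-q(y))$ is not constant. Gluing the two sections of $C\times B\to B$ defines $\varphi$. The normal bundle of $\DD$ is the tensor product of the tangent lines to the two branches at the node. Hence
$$\varphi^*\OO(\DD)=p^*T_C\otimes q^*T_C,$$
which has negative degree.

Clearly $\varphi^*\EE_0=H^0(C,\omega_C)\otimes\OO_B$, and the residue at $p$ identifies the quotient with $\OO_B$. Suppose that the extension splits. Then there is a holomorphic family $\eta_y$, $y\in B$, of differentials on $C$ whose only poles are simple poles at $p(y)$ and $q(y)$, with residues $1$ and $-1$. As the residues are integers,
$$\chi_y(\gamma)=\exp\int_\gamma\eta_y$$
is a well-defined character of $H_1(C,\ZZ)$. It is holomorphic in $y$, so it is a constant character $\chi$. The multivalued function $\exp\int\eta_y$ is then a meromorphic section, with divisor $p(y)-q(y)$, of the flat line bundle defined by $\chi$. So $\OO_C(p(y)-q(y))$ is constant, a contradiction.
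\end{proof}

\subsection{Restriction of modular forms to the boundary}
The first assertion below is a Koecher principle; compare Cl\'ery-Faber-van der Geer \cite{cfg}. The second is the counterpart on $\MM_g$ of a familiar property of the Siegel operator.

\begin{proposition}\label{prop-boundary}
\begin{enumerate}
\item For every representation $W$, each section of $\EE_W$ over $\MM_g$ extends to $\MM_g'$.
\item If $s\in H^0(\MM_g,S^a\EE\otimes\lambda^b)$, then $s|_{\DD}$ takes its values in $S^a\EE_0\otimes\lambda^b$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that a section has a pole of order $n>0$ along $\DD$. Its leading term is a non-zero section of $\EE_W\otimes\OO(n\DD)$ over $\DD$. Choose $\varphi:B\to\DD$ as in Lemma \ref{lem-curve}, through a point where this term does not vanish. The structure group of $\varphi^*\EE$ reduces to a unipotent group. Hence $\varphi^*\EE_W$ is an iterated extension of copies of $\OO_B$. Its tensor product with the negative line bundle $\varphi^*\OO(n\DD)$ therefore has no non-zero section, a contradiction.

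(2) For $\varphi$ as in Lemma \ref{lem-curve} the line bundle $\varphi^*\lambda$ is trivial. By Lemma \ref{lem-sym}, $\varphi^*s$ is a section of $\varphi^*(S^a\EE_0\otimes\lambda^b)$. The images of these morphisms cover $\DD$.
\end{proof}

We now express this in local coordinates. Let $U$ be a polydisc carrying the universal deformation of the nodal curve $C/(p\sim q)$. Fix a symplectic basis $A_i,B_i$ of the homology of a nearby smooth fibre as follows: the cycles with $i<g$ come from $C$, the cycle $A_g$ is the vanishing cycle, and $B_g$ comes from a path from $q$ to $p$. Let $\omega_1,\dots,\omega_g$ be the differentials with $\int_{A_i}\omega_j=\delta_{ij}$, and let $\tau=(\tau_{ij})$ be the period matrix. We call this a \emph{standard chart}. We use the following classical facts \cite[Chapter III]{fay}.
\begin{itemize}
\item The $\omega_i$ form a holomorphic frame of $\EE$ on $U$. Along $\DD$, the forms $\omega_1,\dots,\omega_{g-1}$ are a frame of $\EE_0$.
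\item The $\tau_{ij}$ with $(i,j)\neq(g,g)$ are holomorphic on $U$. The function $t=\exp(2\pi i\tau_{gg})$ is a local equation of $\DD$.
\item At the centre of $U$, the matrix $\tau'=(\tau_{ij})_{i,j<g}$ is the period matrix of $C$, and $\tau_{jg}=\int_q^p\omega_j$ for $j<g$.
\end{itemize}
Trivialize $\lambda$ by $\omega_1\wedge\dots\wedge\omega_g$. By Proposition \ref{prop-boundary} we get a ring homomorphism
\begin{equation}\label{eqn-expand}
T_g\longrightarrow\OO(U)[\omega_1,\dots,\omega_g],\qquad
s\longmapsto\sum_\alpha s_\alpha\,\omega_1^{\alpha_1}\cdots\omega_g^{\alpha_g},
\end{equation}
and the coefficients satisfy
\begin{equation}\label{eqn-order}
\ord_t(s_\alpha)\geq1\qquad\text{whenever }\alpha_g\geq1.
\end{equation}

\subsection{Theta series}
The bound \eqref{eqn-order} does not improve as $\alpha_g$ grows.

\begin{proposition}\label{prop-theta}
For every $m\geq1$ there exist an integer $a>m$, a form $s\in H^0(\MM_g,S^a\EE\otimes\lambda^4)$ and a standard chart in which the coefficient of $\omega_g^a$ in $s$ has order exactly one along $\DD$.
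\end{proposition}

\begin{proof}
Let $L$ be the lattice $E_8$ and $\Phi\subset L$ its set of roots. Fix a non-zero vector $\zeta\in L\otimes\CC$ with $\langle\zeta,\zeta\rangle=0$. The numbers $\langle r,\zeta\rangle$, $r\in\Phi$, are not all zero. By the Vandermonde determinant, their power sums cannot vanish for all exponents larger than $m$. Choose $a>m$ with
$$c_a=\sum_{r\in\Phi}\langle r,\zeta\rangle^a\neq0.$$

For $\tau$ in the Siegel upper half space and $z\in\CC^g$, put
$$\theta(\tau,z)=\sum_{v\in L^g}\exp\Big(\pi i\sum_{j,k}\tau_{jk}\langle v_j,v_k\rangle+2\pi i\sum_jz_j\langle v_j,\zeta\rangle\Big).$$
We apply the theta transformation formula for the even unimodular lattice $L$ (see \cite{fre}). Its exponential factor is trivial because $\zeta$ is isotropic. So for $\gamma=\left(\begin{smallmatrix}*&*\\ \gamma_1&\gamma_2\end{smallmatrix}\right)\in\mathrm{Sp}_{2g}(\ZZ)$ and $J=\gamma_1\tau+\gamma_2$ it reads
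$$\theta(\gamma\tau,\,{}^t\!J^{-1}z)=\det(J)^4\,\theta(\tau,z).$$
Taking the terms of degree $a$ in $z$ shows that
$$\sum_{v\in L^g}\Big(\sum_j\langle v_j,\zeta\rangle\,dz_j\Big)^a\exp\Big(\pi i\sum_{j,k}\tau_{jk}\langle v_j,v_k\rangle\Big)\otimes(dz_1\wedge\dots\wedge dz_g)^4$$
is a holomorphic section of $S^a\EE\otimes\lambda^4$ on the moduli stack of principally polarized abelian varieties. Such sections are algebraic for $g\geq2$ \cite[Chapter V]{fc}. Let $s$ be its pull-back by the Torelli map, under which $dz_j$ becomes $\omega_j$.

In a standard chart, the terms with $v_g=0$ do not contribute to the coefficient of $\omega_g^a$. This coefficient is therefore
$$t\cdot\psi(\tau',w)+O(t^2),\qquad w=(\tau_{jg})_{j<g},$$
where
$$\psi(\tau',w)=\sum_{r\in\Phi}\langle r,\zeta\rangle^a\sum_{v\in L^{g-1}}\exp\Big(\pi i\sum_{j,k<g}\tau_{jk}\langle v_j,v_k\rangle+2\pi i\sum_{j<g}w_j\langle v_j,r\rangle\Big).$$
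We have $\psi(\tau',0)=c_a\,\theta_L(\tau')$, where $\theta_L$ is the theta series of $L$ of degree $g-1$. It tends to $1$ as the least eigenvalue of $\mathrm{Im}\,\tau'$ tends to infinity. This happens for suitably marked curves approaching an irreducible rational curve with $g-1$ nodes. So there is a smooth curve $C$ of genus $g-1$ with $\theta_L(\tau')\neq0$. Choose distinct points $p,q\in C$ joined by a path so short that $\psi(\tau',w)\neq0$ for $w_j=\int_q^p\omega_j$. The corresponding standard chart has the required property.
\end{proof}

\section{Failure of finite generation}\label{sec-3}

\subsection{The ring of modular forms}

\begin{proof}[Proof of Theorem \ref{thm-forms}]
Suppose that $T_g$ is generated by its summands with $a\leq m$, where $m\geq1$. Take the form $s$ and the standard chart given by Proposition \ref{prop-theta}. The polynomials $\sum f_\alpha\omega^\alpha$ with
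$$m\cdot\ord_t(f_\alpha)\geq\alpha_g\qquad\text{for all }\alpha$$
form a subring of $\OO(U)[\omega_1,\dots,\omega_g]$. By \eqref{eqn-order}, this subring contains the image under \eqref{eqn-expand} of every summand with $a\leq m$. Hence it contains the image of $s$. For $\alpha=(0,\dots,0,a)$ this gives $m\geq a$, contrary to the choice of $s$.
\end{proof}

\subsection{Intersections of a quadric and a cubic}\label{sec-ci}
From now on $(d_1,d_2)=(2,3)$. The pairs $(F,G)$ with $F\neq0$ and $G\notin F\cdot V$ form an open subset of $S^2V\oplus S^3V$ whose complement has codimension at least two. The additive group $V$ acts on it by $G\mapsto G+\ell F$, making it a $V$-torsor over a variety $\widehat H$. In turn, $\widehat H$ is the $(\CC^*)^2$-torsor over $\Hb$ defined by rescaling $F$ and $G$. Consequently
\begin{equation}\label{eqn-cox}
R=\OO(\widehat H)=\CC[S^2V\oplus S^3V]^V,
\end{equation}
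and $H^0(\Hb,\OO(x,y))$ is the part of bidegree $(x,y)$.

For $N=3$ the discriminant $\Delta$ is an irreducible divisor of class $\OO(33,34)$ \cite{ben1,cjl}. Here $33$ and $34$ are the numbers of singular members of a general pencil of quadric sections of a cubic surface, and of cubic sections of a quadric surface. A general point of $\Delta$ is an irreducible curve with one node.

\begin{proof}[Proof of Theorem \ref{thm-main}, {\bf a} and {\bf b}]
In Steps I--III and V we take $N=3$, and we put
$$A=\bigoplus_{k\in\ZZ}A_k,\qquad A_k=H^0(H,\OO(k,k)).$$

\noindent{\bf $\bullet$ Step I. The frame bundle.}
Let $\MM_4^\circ\subset\MM_4$ be the non-hyperelliptic locus. Its complement has codimension two, so sections of vector bundles on $\MM_4$ are the same as sections on $\MM_4^\circ$. Let $\Fr\to\MM_4^\circ$ be the $\mathrm{GL}_4$-torsor of bases of $\EE$.

A basis of $H^0(X,\omega_X)$ embeds a non-hyperelliptic curve $X$ of genus four in $\PP^3$ as a complete intersection of type $(2,3)$, and this holds in families. So $\Fr$ is the $\CC^*$-torsor over $H$ of isomorphisms $\OO_X(1)\simeq\omega_X$. A pair of equations $(F,G)$ determines such an isomorphism, through the basis
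\begin{equation}\label{eqn-res}
\Res\frac{x_j\,\Omega}{F\,G}\quad(0\leq j\leq3),\qquad
\Omega=\sum_k(-1)^kx_k\,dx_0\wedge\dots\widehat{dx_k}\dots\wedge dx_3 .
\end{equation}
This basis is unchanged under $G\mapsto G+\ell F$. It is divided by $uv$ when $(F,G)$ is replaced by $(uF,vG)$. Hence $\Fr$ is the quotient of $\widehat H|_H$ by the subgroup $\{uv=1\}$, and
$$\OO(\Fr)=A.$$
An element of $A_k$ is a function which is multiplied by $u^{-k}$ when the basis is multiplied by $u$.

Let $f\in A_k$. Its translates under $\mathrm{GL}_4$ span a finite-dimensional representation $W^*$. Evaluation is an equivariant map $\Fr\to W$, that is, a section
\begin{equation}\label{eqn-sf}
s_f\in H^0(\MM_4^\circ,\EE_W)=H^0(\MM_4,\EE_W),
\end{equation}
and $f$ is one of the coordinates of $s_f$. Scalar automorphisms of $\EE$ act on $\EE_W$ with weight $k$.

\smallskip
\noindent{\bf $\bullet$ Step II. Extension across the discriminant.}
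We claim that $A_k=H^0(\Hb,\OO(k,k))$. In particular $A_k=0$ for $k<0$, as one sees on the fibres of $\Hb\to\PP(S^2V)$.

Let $H'\subset\Hb$ be the open subset of curves which are smooth, or irreducible with one node. Its complement has codimension at least two. It maps to $\MM_4'$, and by adjunction \eqref{eqn-res} is a basis of $\EE$ at every point of $\widehat H|_{H'}$. For $f\in A_k$, the section $s_f$ extends to $\MM_4'$ by Proposition \ref{prop-boundary}(1). So its coordinate $f$ is regular on $\widehat H|_{H'}$, and hence on $\widehat H$. This proves the claim.

\smallskip
\noindent{\bf $\bullet$ Step III. The ring $A$ is not finitely generated.}
Let $\mathrm{GL}_4$ act on $\CC^4$ so that the associated bundle is $\EE^*$. The quotient stack $[(\Fr\times\CC^4)/\mathrm{SL}_4]$ is the fibre product over $\MM_4^\circ$ of the total space of $\EE^*$ and the $\CC^*$-torsor of $\lambda$. Taking functions gives
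$$\big(A\otimes\OO(\CC^4)\big)^{\mathrm{SL}_4}=\bigoplus_{a\geq0,\ b\in\ZZ}H^0(\MM_4^\circ,S^a\EE\otimes\lambda^b)=T_4.$$
If $A$ were finitely generated, then so would be $T_4$, by Hilbert's finiteness theorem for reductive groups. This contradicts Theorem \ref{thm-forms}. Together with Step II, this proves {\bf a} for $N=3$.

\smallskip
\noindent{\bf $\bullet$ Step IV. Arbitrary $N\geq3$.}
Write $R^{(N)}$ for the ring \eqref{eqn-cox}, and choose a decomposition $V=V'\oplus V''$ with $\dim V'=4$. Restricting invariants to $S^2V'\oplus S^3V'$ defines a bigraded homomorphism $R^{(N)}\to R^{(3)}$. The projection $V\to V'$ is compatible with multiplication of forms. It therefore defines a homomorphism $R^{(3)}\to R^{(N)}$, which is a right inverse of the first. So the section ring of $\OO(1,1)$ for $\PP^N$ surjects onto $A$, and it is not finitely generated. This proves {\bf a}.

\smallskip
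\noindent{\bf $\bullet$ Step V. Compactifications of $H$.}
Suppose that $H$ is an open subset of a projective variety $Y$, with complement of codimension at least two. After normalizing, we may assume that $Y$ is normal. The group
$$\Pic H=\ZZ^2/\ZZ\,(33,34)$$
is generated by $\OO(1,1)$. Hence an ample line bundle $\mathcal L$ on $Y$ restricts to $\OO(k,k)$ for some $k$, and $H^0(Y,\mathcal L^j)=A_{jk}$ for all $j$. These spaces have unbounded finite dimension as $j\to\infty$, so $k>0$. Moreover $A^{(k)}=\bigoplus_jA_{jk}$ is finitely generated.

Fix $r$. If the $A^{(k)}$-module $\bigoplus_jA_{r+jk}$ contains a non-zero element $h$, then multiplication by $h^{k-1}$ embeds it in $A^{(k)}$, because $A$ is a domain. So $A$ is a finite module over $A^{(k)}$. This contradicts Step III and proves {\bf b}.
\end{proof}

\subsection{The effective cone}
It remains to show that $\Delta$ is extremal for $N=3$. This comes from the semistability of the Hodge bundle.

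\begin{lemma}\label{lem-ss}
Every non-empty open substack of $\MM_4$ meets the image of a morphism $B\to\MM_4$ from a smooth connected projective curve such that $\EE|_B$ is semistable of positive degree.
\end{lemma}

\begin{proof}
Let $M$ be the moduli space of curves of genus four with a symplectic level $3$ structure. Let $M^*$ be the normalization, in the function field of $M$, of the closure of its Torelli image in the Satake compactification. Then $M$ is open in the normal projective variety $M^*$, and $\lambda$ extends to an ample class. The boundary has dimension at most $7$, hence codimension at least two (cf. \cite[Chapter 2]{hm}).

So a general complete intersection curve $B$ of divisors in large multiples of $\lambda$ is smooth and lies in $M$. By the Lefschetz theorem \cite[Part II]{gm}, the map $\pi_1(B)\to\pi_1(M)$ is surjective. The monodromy group over $B$ thus has finite index in $\mathrm{Sp}_8(\ZZ)$, and it acts irreducibly on $\CC^8$. By Fujita's theorem (see \cite{cd}), $\EE|_B$ is the direct sum of an ample bundle and a flat bundle coming from a unitary local subsystem. The second summand must vanish, so $\EE|_B$ is ample.

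Suppose that the reflexive extension of $\EE$ to $M^*$ is not slope semistable with respect to $\lambda$. Its maximal destabilizing subsheaf, say of rank $r<4$, is invariant under $\mathrm{Sp}_8(\ZZ/3)$. So its determinant descends to $\MM_4$. Since $\Pic\MM_4=\ZZ\lambda$ \cite{ac}, this determinant is $\lambda^n$ for an integer $n$ with $n/r>1/4$. Hence $n\geq1$. Then $\EE|_B$ has a non-zero quotient bundle of degree $(1-n)\deg\lambda|_B\leq0$, contradicting ampleness.

Thus $\EE$ is semistable. By Flenner's restriction theorem \cite{fle}, it stays semistable on a general complete intersection curve of sufficiently large degree. Such a curve meets any given non-empty open subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, {\bf c}]
Let $h$ be a non-zero section of $\OO(x,y)$. Restricting to a general fibre of $\Hb\to\PP(S^2V)$ gives $y\geq0$. Let $D$ be an equation of $\Delta$. Then
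$$f=h\,D^{x-y}\in A_k,\qquad k=34x-33y.$$
Consider the non-zero section $s_f$ of $\EE_W$ from \eqref{eqn-sf}. Take a curve $B$ as in Lemma \ref{lem-ss} on which $s_f$ does not vanish identically. The bundle $\EE_W$ is a direct sum of direct summands of bundles $\EE^{\otimes i}\otimes(\EE^*)^{\otimes j}$ with $i-j=k$. Therefore $\EE_W|_B$ is semistable of slope $\frac k4\deg\EE|_B$. It has a non-zero section, so $k\geq0$.

The inequalities $y\geq0$ and $34x\geq33y$ define the cone spanned by $(1,0)$ and $(33,34)$. Both of these classes are effective, which completes the proof.
\end{proof}

\end{document}
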